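# Triangular totally nonsingular matrices need stretched-exponential fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pudlák conjectured that there are $n\times n$ lower triangular matrices with all nontrivial minors nonzero over fields of size polynomial in $n$. We disprove this: in every characteristic, the field must have size $2^{\Omega((n\log n)^{1/3})}$. The proof also improves the known lower bounds for convolutional codes with a maximum distance profile. A robust version shows that long linear tree codes of fixed rate within $\varepsilon$ of the Singleton bound need fields of size $2^{\Omega(\varepsilon^{-1/5})}$. For block codes, size $O(\varepsilon^{-2})$ suffices.

## 1. Introduction

Throughout, $\mathbb F=\mathbb F_q$, logarithms are to base 2, and $\ell=\lceil\log q\rceil$. We write $\operatorname{wt}$ for the number of nonzero coordinates of a vector and $\operatorname{zer}$ for the number of zero coordinates.

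A lower triangular matrix is *triangular totally nonsingular* (TTN) if the submatrix with rows $i_1<\dots<i_t$ and columns $j_1<\dots<j_t$ is nonsingular whenever $j_\nu\le i_\nu$ for all $\nu$. All other minors vanish for trivial reasons. Toeplitz TTN matrices are called *superregular* [6, 8].

Without the triangular zero pattern, Cauchy matrices have all minors nonzero over fields of linear size. Pudlák showed that TTN matrices are equivalent to linear MDS tree codes of rate $1/2$, and made the following conjecture [11]; see also [12].

**Conjecture (Pudlák, 2013).** There are $n\times n$ TTN matrices over fields of size $n^{O(1)}$.

The corresponding question for convolutional codes goes back to [6]. An $(n,k,\delta)$ convolutional code has a *maximum distance profile* (MDP) if its column distances satisfy $d_j^c=(n-k)(j+1)+1$ for all $j\le L$, where $L=\lfloor\delta/k\rfloor+\lfloor\delta/(n-k)\rfloor$. How large a field do such codes need?

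### Previous results

- TTN matrices, even Toeplitz ones, exist over fields of size $2^{O(n)}$ [8, 11]. The only lower bound we know to have been stated for general TTN matrices is $\Omega(n)$, which comes from an MDS submatrix.
- The best previous lower bound for MDP codes is Chen's $q=\Omega_L(n^{L-1})$, for constant $L$ and growing $n$ [3]; see [15] for a recent account. It does not address fixed $n,k$ and growing $\delta$. Letting $L$ grow slowly, a bound of this form gives $n^{\omega(1)}$ for Toeplitz TTN matrices, with no explicit rate.
- Random linear tree codes of rate $1/2$ come within $O(1/\log q)$ of the Singleton bound [11].

We do not rely on Chen's bound, and there is one step in its proof that we could not justify: each event is estimated with the earlier column sets fixed, but these sets are then chosen depending on the random hyperplane.

Explicit asymptotically good tree codes, which motivated the conjecture, have recently been announced using other methods [4, 14].

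### New results

**Theorem 1.** If an $n\times n$ TTN matrix exists over $\mathbb F_q$, then
$$q>2^{(n/2)^{1/3}-4}.$$
Moreover, $\log q=\Omega((n\log n)^{1/3})$. In particular, Pudlák's conjecture is false.

Thus the least field size $q(n)$ satisfies $\log\log q(n)=\Theta(\log n)$, with or without the Toeplitz condition.

A *linear tree code of type* $(k_1,p_1),\dots,(k_T,p_T)$, with all $k_j,p_j\ge1$, is given by matrices $A_{ji}\in\mathbb F^{p_j\times k_i}$ for $i\le j$. It encodes $x=(x_1,\dots,x_T)$, where $x_j\in\mathbb F^{k_j}$, as the blocks
$$c_j(x)=\Big(x_j,\ \sum_{i\le j}A_{ji}x_i\Big)\in\mathbb F^{k_j+p_j}.$$
We call the first $k_j$ coordinates of a block its information coordinates, and the others its parity coordinates.

For an integer $s\ge0$, the code has *defect at most $s$* if
$$\sum_{t=i}^{j}\operatorname{wt}c_t(x)\ \ge\ p_i+\dots+p_j+1-s \tag{1}$$
whenever $x_i$ is the first nonzero block of $x$ and $j\ge i$. Defect 0 means that the code meets the Singleton bound.

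The systematic form is no restriction. Given a causal linear encoder with injective diagonal blocks, choose an information set for each diagonal block. The resulting change of input is block triangular and invertible, so it preserves the first nonzero block. In particular, the first $L+1$ blocks of an MDP code form a tree code of type $(k,n-k)^{L+1}$ and defect 0.

**Theorem 2.** Suppose there is a linear tree code over $\mathbb F_q$ of type $(k,p)^T$ and defect 0. Put $\kappa=\min(k,p)$.

**(a)** $T<2\ell(\ell+3)(\ell+4)$. Also $T=O(\ell^3/\log(2\ell))$, with an absolute constant.

**(b)** Suppose $T=L+1\ge2$ and $\kappa\ge2$, and put $r=\lceil L(L+2)\log\kappa\rceil$. If $\kappa\ge8r$, then $q\ge\frac14(\kappa/r)^{L+1}$.

This has two consequences for MDP codes.

- For fixed $n,k$, we get $q\ge2^{\Omega((\delta\log\delta)^{1/3})}$.
- For fixed $L\ge1$ and fixed rate in $(0,1)$, we get $q=\Omega((n/\log n)^{L+1})$, compared with $\Omega(n^{L-1})$ in [3]. This is superlinear already for $L=1$.

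**Theorem 3.** If there is a linear tree code over $\mathbb F_q$ of type $(k,p)^T$ and defect at most $s$, then
$$T<\frac{2^{18}(s+1)\ell^5}{\min(k,p)}+\ell+2 .$$

To interpret this, fix $q,k,p$ and $\varepsilon>0$, and let $R=k/(k+p)$. Suppose there are arbitrarily long codes in which the left side of (1) is always at least $(1-R-\varepsilon)(k+p)(j-i+1)$. Their defect is at most $\lceil\varepsilon(k+p)T\rceil+1$. Letting $T\to\infty$ gives
$$\varepsilon\ \ge\ \frac{\min(R,1-R)}{2^{18}\lceil\log q\rceil^{5}}.$$
Algebraic geometry block codes achieve $\varepsilon=1/(\sqrt q-1)$ for square $q$ [13]. So they have no analogue among linear tree codes.

### Method

In outline, our proof resembles the scheme that Kong, Ma and Ge [9] used for maximally recoverable tensor codes. They restrict to tight erasure patterns and eliminate the local checks. What remains is an avoidance condition in a small space, in their case a Sidon condition, and counting shows that a small field cannot satisfy it.

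Here the same kind of elimination leaves a set of syndromes that must avoid all syndromes of low weight. A second-moment estimate, as in [7, 3], shows that such a set is small.

The main new step, Proposition 7, shows that the set is large. Each additional block of the code puts many full lines through every syndrome obtained so far. The method of multiplicities [5] turns this into growth that compounds from block to block.

## 2. Two reductions

The first lemma is due to Pudlák [11]; see also [1]. We include a proof.

**Lemma 4.** If $A$ is an $n\times n$ TTN matrix, then the code $c_j(x)=(x_j,(Ax)_j)$ of type $(1,1)^n$ has defect 0.

*Proof.* Let $x_i$ be the first nonzero coordinate of $x$. For $j\ge i$ put
$$J_j=\{t\in[i,j]:x_t\ne0\},\qquad I_j=\{t\in[i,j]:(Ax)_t=0\}.$$
Failure of (1) means $|J_j|\le|I_j|$. Take the least such $j$.

The difference $|J_t|-|I_t|$ is nonnegative at $t=i$, is positive for $i\le t<j$, and falls by at most one per step. So it is zero at $t=j$. Hence, for each $\nu$, the $\nu$-th element of $J_j$ is at most the $\nu$-th element of $I_j$. The submatrix $A[I_j,J_j]$ is therefore nonsingular. But it annihilates the nonzero vector $x|_{J_j}$, a contradiction. ∎

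**Lemma 5 (regrouping).** Suppose there is a code of type $(k,p)^T$ and defect at most $s$. If the positive integers $K_a,P_a$ satisfy
$$\sum_{a=1}^{t}\big(\lceil K_a/k\rceil+\lceil P_a/p\rceil-1\big)\le T,$$
then there is a code of type $(K_1,P_1),\dots,(K_t,P_t)$ and defect at most $s$ over the same field.

*Proof.* Take consecutive intervals of blocks whose lengths are the summands. In interval $a$, keep $K_a$ information coordinates from the first $\lceil K_a/k\rceil$ blocks and $P_a$ parity coordinates from the last $\lceil P_a/p\rceil$ blocks. Set the other information coordinates to zero, and delete every coordinate not kept. Regard each interval as one block.

Suppose the first nonzero original block $i$ of an input lies in interval $a$. Let $j$ be the last block of an interval $b\ge a$. Every kept parity coordinate of intervals $a,\dots,b$ lies in the blocks $i,\dots,j$. So exactly $(j-i+1)p-(P_a+\dots+P_b)$ parity coordinates were deleted from these blocks. By (1), the remaining weight is at least $P_a+\dots+P_b+1-s$. ∎

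Each summand in Lemma 5 is at most $K_a+P_a$. It is also at most $(K_a+P_a)/\min(k,p)+1$.

## 3. Multiplicities

Polynomials are formal polynomials. The Hasse derivatives of $f$ are defined by $f(z+w)=\sum_\alpha f^{(\alpha)}(z)w^\alpha$. The multiplicity $\operatorname{mult}_zf$ is the least $|\alpha|$ with $f^{(\alpha)}(z)\ne0$. It is additive on products. We also use these standard facts [5, Section 2].

- **(M1)** $\operatorname{mult}_z f^{(\alpha)}\ge\operatorname{mult}_zf-|\alpha|$.
- **(M2)** If $\psi$ is an affine map, then $\operatorname{mult}_y(f\circ\psi)\ge\operatorname{mult}_{\psi(y)}f$. Equality holds if $\psi$ is invertible.
- **(M3)** If $f\ne0$ has $t$ variables, then $\sum_{z\in\mathbb F^t}\operatorname{mult}_zf\le q^{t-1}\deg f$.

Given a list of linear forms on an $r$-dimensional space, a *vertex* is a nonzero vector on which $r-1$ linearly independent forms from the list vanish. For forms in general position, the next lemma is the known degree bound for star configurations [2].

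**Lemma 6.** Consider a list of $N$ linear forms on a space of dimension $r\ge1$. Suppose at most $t<N$ of them vanish on any nonzero vector. Then every nonzero homogeneous polynomial $g$ of degree $D$ has a vertex $v$ with
$$\operatorname{mult}_v g\le Dt/N.$$

*Proof.* We use induction on $r$. If $r=1$, every nonzero $v$ is a vertex and $g(v)\ne0$.

Let $r\ge2$. Discarding a zero form lowers both $t$ and $N$ by one, which does not increase $t/N$. So assume all the forms are nonzero, and group them by their kernels.

The exponents with which pairwise nonproportional linear forms divide $g$ sum to at most $D$. By averaging, there is a hyperplane $\Pi=\ker\lambda$, the kernel of exactly $w\ge1$ forms in the list, such that
$$g=\lambda^m g_1,\qquad \lambda\nmid g_1,\qquad m\le Dw/N.$$
Since $\Pi\neq0$, we have $w\le t$. At most $t-w$ of the other $N-w$ forms vanish on any nonzero vector of $\Pi$.

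Apply induction to their restrictions and to the nonzero polynomial $g_1|_\Pi$. The resulting vertex $v\in\Pi$ is also a vertex of the original list. By (M2),
$$\operatorname{mult}_vg\le m+(D-m)\frac{t-w}{N-w}=D-(D-m)\frac{N-t}{N-w}\le\frac{Dt}{N}.$$
The last step uses $D-m\ge D(N-w)/N$. ∎

## 4. Growth of the set of syndromes

Fix integers $d,r\ge1$ and $s\ge0$, and put $\rho=r+s$. In this section we consider a code of defect at most $s$ and type
$$(r,N_1-r),\ \dots,\ (r,N_d-r),\ (M-\rho,\rho),\qquad N_1,\dots,N_d,M>\rho. \tag{2}$$

### 4.1 Elimination

For $x=(x_1,\dots,x_d)$ define
$$\sigma(x)=\sum_{b\le d}A_{d+1,b}\,x_b\in\mathbb F^\rho,\qquad H=[\,-A_{d+1,d+1}\mid I_\rho\,]\in\mathbb F^{\rho\times M}.$$
A vector $e\in\mathbb F^M$ equals $c_{d+1}(x,x_{d+1})$ for some $x_{d+1}$ if and only if $He=\sigma(x)$.

For $z\in\mathbb F^\rho$ put
$$\|z\|=\min\{\operatorname{wt}e:He=z\}.$$
This function is subadditive. Also $\|z\|\le\operatorname{wt}z$, because $H$ contains $I_\rho$.

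Condition (1) has three consequences.

**(E1)** Any $r$ columns of $H$ are linearly independent. This is (1) with $i=j=d+1$.

**(E2)** For $a\le d$, call the $N_a$ coordinates of the map $w\mapsto(w,A_{aa}w)$ the *forms of block $a$*. They span the dual of $\mathbb F^r$. By (1) with $i=j=a$, fewer than $\rho$ of them vanish on any $w\ne0$.

**(E3)** If $x_a$ is the first nonzero block of $x$, then (1) with $i=a$ and $j=d+1$ gives
$$\|\sigma(x)\|\ \ge\ r+1+\sum_{b=a}^d\big(\operatorname{zer}c_b(x)-r\big).$$

Call a set of coordinates in block $b$ *independent* if the corresponding forms are linearly independent. For $1\le a\le d+1$, call $x$ *$a$-admissible* if

- $x_b=0$ for all $b<a$, and
- for each $b$ with $a\le b\le d$, the block $c_b(x)$ vanishes on an independent set of $r-1$ coordinates.

Define
$$X_a=\{\sigma(x)+e:\ x\text{ is $a$-admissible},\ e\in\mathbb F^\rho,\ \operatorname{wt}e\le(d+1-a)s\}.$$
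Thus $X_{d+1}=\{0\}$. When $s=0$, the term $e$ is absent. By (E3),
$$\|\sigma(x)\|\ge r+1-d\qquad\text{for every nonzero 1-admissible }x. \tag{3}$$

### 4.2 The growth estimate

**Proposition 7.** Put $\theta_a=\rho/N_a$ and
$$\mu=\frac1q\sum_{a=0}^{d-1}\theta_1\cdots\theta_a\ +\ \theta_1\cdots\theta_d ,$$
where the empty product is 1. Then $|X_1|\ge\mu^{-\rho}$.

*Proof.* **Step 1: lines through each point.** Let $a\le d$ and $z\in X_{a+1}$. We claim there is a linear isomorphism $\Lambda:\mathbb F^r\times\mathbb F^s\to\mathbb F^\rho$ such that
$$z+\Lambda(\tau v,y)\in X_a \tag{4}$$
for every vertex $v$ of the forms of block $a$, every $\tau\in\mathbb F$ and every $y\in\mathbb F^s$.

Write $z=\sigma(x)+e$ as in the definition of $X_{a+1}$. For $a<b\le d$, let $Z_b$ be an independent set of size $r-1$ on which $c_b(x)$ vanishes. Extend it to an independent set $Z_b'$ of size $r$.

For $w\in\mathbb F^r$, define an input $Ew$ as follows. Its blocks before $a$ are zero, and its block $a$ is $w$. For $b=a+1,\dots,d$ in turn, its block $b$ is the unique vector that makes $c_b(Ew)$ vanish on $Z_b'$. The map $E$ is linear.

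If $w\ne0$, then in (E3) for $Ew$ the term $b=a$ is at least $-r$, and the later terms are nonnegative. So $\|\sigma(Ew)\|\ge1$, and $\sigma\circ E$ is injective. Choose standard basis vectors $\mathbf e_{i_1},\dots,\mathbf e_{i_s}$ spanning a complement of its image, and put
$$\Lambda(w,y)=\sigma(Ew)+\sum_{j=1}^s y_j\mathbf e_{i_j}.$$

Now consider $x'=x+E(\tau v)$. Since $x$ vanishes in blocks $1,\dots,a$, we have $c_a(x')=\tau(v,A_{aa}v)$. This vanishes on an independent set of size $r-1$, because $v$ is a vertex. For $b>a$, the block $c_b(x')$ vanishes on $Z_b$. So $x'$ is $a$-admissible. Finally, $e+\sum_j y_j\mathbf e_{i_j}$ has weight at most $(d+1-a)s$. This proves (4).

**Step 2: a recurrence for multiplicities.** Let $f$ be a nonzero polynomial in $\rho$ variables of degree at most $\Delta$. Put $m_a=\min_{z\in X_a}\operatorname{mult}_zf$. We claim that
$$m_a\le\frac\Delta q+\theta_a\,m_{a+1}\qquad(1\le a\le d). \tag{5}$$

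Choose $z\in X_{a+1}$ attaining $m_{a+1}$, and take $\Lambda$ from Step 1. Expand
$$\tilde f(w,y):=f(z+\Lambda(w,y))=\sum_{j,\beta}g_{j,\beta}(w)\,y^\beta,$$
where each $g_{j,\beta}$ is homogeneous of degree $j$. Since $\tilde f$ has multiplicity $m_{a+1}$ at the origin, some $g_{j_0,\beta_0}$ with $j_0\le m_{a+1}$ is nonzero.

By Lemma 6 and (E2), there are a vertex $v$ and a multi-index $\alpha$ such that
$$|\alpha|\le\theta_am_{a+1},\qquad g_{j_0,\beta_0}^{(\alpha)}(v)\ne0.$$
Consider the polynomial in $1+s$ variables
$$\varphi(\tau,y)=\tilde f^{(\alpha,0)}(\tau v,y)=\sum_{j\ge|\alpha|}\ \sum_\beta g^{(\alpha)}_{j,\beta}(v)\,\tau^{j-|\alpha|}y^\beta .$$
Distinct pairs $(j,\beta)$ give distinct monomials, so $\varphi\ne0$. Its degree is at most $\Delta$.

By (4), (M1) and (M2), $\varphi$ has multiplicity at least $m_a-|\alpha|$ at every point of $\mathbb F^{1+s}$. So (M3) gives $m_a-|\alpha|\le\Delta/q$, which proves (5).

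Since $m_{d+1}\le\Delta$, iterating (5) gives $m_1\le\mu\Delta$.

**Step 3: interpolation.** Fix a real number $\gamma>|X_1|^{1/\rho}$. For a sufficiently large integer $m$ and $\Delta=\lfloor\gamma m\rfloor$, we have
$$\binom{\Delta+\rho}{\rho}>|X_1|\binom{m+\rho-1}{\rho}.$$
The left side counts the monomials of degree at most $\Delta$. The right side counts the linear conditions for multiplicity at least $m$ at every point of $X_1$. So some nonzero $f$ of degree at most $\Delta$ has $m_1\ge m$.

By Step 2, $m\le\mu\gamma m$, so $\gamma\ge1/\mu$. Now let $\gamma$ decrease to $|X_1|^{1/\rho}$. ∎

### 4.3 Syndromes of low weight

For an integer $h$ with $s\le h<\rho$, put
$$Y_h=\{z\in\mathbb F^\rho:\|z\|\le\rho-h\}.$$
Let $S,S'$ be independent, uniformly random $(\rho-h)$-subsets of $\{1,\dots,M\}$. Let $U_S$ be the span of the columns of $H$ indexed by $S$. By (E1), $U_S$ has codimension $h$.

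The function $\nu(z)=\Pr_S[z\in U_S]$ has support exactly $Y_h$. For uniformly random $z\in\mathbb F^\rho$,
$$\mathbb E\,\nu=q^{-h},\qquad \mathbb E\,\nu^2=\mathbb E_{S,S'}\frac1{|U_S^\perp+U_{S'}^\perp|}=q^{-2h}\,\mathbb E_{S,S'}|U_S^\perp\cap U_{S'}^\perp|. \tag{6}$$

## 5. Defect zero: proofs of Theorems 1 and 2

**Proposition 8.** Suppose there is a code of defect 0 and type (2) with $\rho=r>d$, $N_1=\dots=N_d=Br$ and $M=Cr$, where $B\ge2$ and $C>1$. Then
$$C\,(qC)^{-d/r}\ \le\ 2+qB^{-d}. \tag{7}$$

*Proof.* Take $h=d$ in Section 4.3, and put $\eta=C^{-(r-d)}$. By (E1), a nonzero $y\in\mathbb F^r$ is orthogonal to at most $r-1$ columns of $H$. Hence
$$\Pr[y\in U_{S'}^\perp]\le\binom{r-1}{r-d}\Big/\binom{M}{r-d}\le\eta. \tag{8}$$
Summing (8) over the nonzero $y\in U_S^\perp$ gives
$$\mathbb E|U_S^\perp\cap U_{S'}^\perp|\le1+(q^d-1)\eta.$$
By (6) and Chebyshev's inequality, $\Pr[\nu=0]\le(q^d-1)\eta$.

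Summing (8) over all nonzero $y$ gives $q^r\eta\ge q^d-1\ge1$.

By (3), no nonzero point of $X_1$ lies in $Y_d$. Therefore
$$|X_1|\le1+q^r(q^d-1)\eta\le q^{r+d}\,C^{-(r-d)}.$$
On the other hand, since $B\ge2$, Proposition 7 gives
$$|X_1|\ge(2/q+B^{-d})^{-r}.$$
Taking $r$-th roots and rearranging gives (7). ∎

**Proof of Theorem 2(a).** Take $d=\ell$ and $B=2$. The right side of (7) is then at most 3.

First take $C=8$ and $r=\ell(\ell+3)$. Then $(qC)^{d/r}\le2$, so the left side of (7) is at least 4. Thus no code of this type has defect 0. By Lemma 5,
$$T<2r\ell+8r=2\ell(\ell+3)(\ell+4).$$

For $\ell\ge16$, take instead $C=\ell$ and $r=\lceil2\ell(\ell+\log\ell)/\log\ell\rceil$. Then $(qC)^{d/r}\le\sqrt\ell$, so the left side of (7) is at least $\sqrt\ell\ge4$. By Lemma 5, $T<3\ell r=O(\ell^3/\log\ell)$. The first bound covers $\ell<16$. ∎

**Proof of Theorem 2(b).** We may assume $q\le\kappa^{L+1}$, since otherwise there is nothing to prove. Lemma 5, with every interval of length one, gives a code of defect 0 and type $(r,\kappa-r)^L,(\kappa-r,r)$.

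Apply Proposition 8 with $d=L<r$ and $B=C=\kappa/r\ge8$. Since $qC\le\kappa^{L+2}$, the choice of $r$ gives $(qC)^{L/r}\le2$. So (7) yields
$$q\ge B^L(B/2-2)\ge B^{L+1}/4. \qquad ∎$$

**Proof of Theorem 1.** By Lemma 4, Theorem 2(a) and the inequality of arithmetic and geometric means,
$$n<2\ell(\ell+3)(\ell+4)\le2(\ell+7/3)^3<2(\log q+4)^3.$$
This is the first bound. It also shows that $\log(2\ell)=\Omega(\log n)$. The second estimate in Theorem 2(a) then gives $\ell^3=\Omega(n\log n)$. ∎

## 6. Positive defect: proof of Theorem 3

With positive defect, many columns of $H$ may lie in one hyperplane, so (8) is unavailable. We use concentration of measure instead.

**McDiarmid's inequality [10].** Suppose $\Phi:\mathbb F^\rho\to\mathbb R$ changes by at most 1 when one coordinate changes. For uniform input and $t\ge0$, each of $\Pr[\Phi\ge\mathbb E\Phi+t]$ and $\Pr[\Phi\le\mathbb E\Phi-t]$ is at most $\exp(-2t^2/\rho)$.

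Set
$$u=(s+1)\ell,\qquad h=64\ell u,\qquad \rho=4\ell h=256\ell^2u,\qquad r=\rho-s,\qquad d=\ell+1,$$
$$B=768\ell^2,\qquad N_1=B\rho,\qquad N_2=\dots=N_d=2\rho,\qquad M=16\rho .$$
With these parameters, type (2) has $\ell+2$ blocks. Its total length is
$$(B+2\ell+16)\rho\le786\ell^2\rho<2^{18}(s+1)\ell^5.$$
If Theorem 3 fails, Lemma 5 therefore gives a code of this type with defect at most $s$. We derive a contradiction. The *density* of a subset of $\mathbb F^\rho$ is its size divided by $q^\rho$.

**Step 1: $X_1$ is large.** In Proposition 7 we have
$$\mu\le\frac{1+2/B}{q}+\frac1{B2^\ell}\le\frac{1+3/B}{q}.$$
So $X_1$ has density at least $\exp(-3\rho/B)=\exp(-u)$.

Let $X'$ be the set of points of $X_1$ with weight greater than $ds$. A random vector has expected weight at least $\rho/2$, and $ds\le\rho/4$. By McDiarmid's inequality, the vectors of weight at most $ds$ have density at most $\exp(-\rho/8)\le\exp(-2u)$. Since $u\ge1$, the density of $X'$ is at least
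$$\exp(-u)-\exp(-2u)\ge\exp(-2u).$$

**Step 2: $Y_h$ is large.** We estimate the second moment in (6).

If $|S\cup S'|\ge\rho$, then (E1) gives $|U_S^\perp\cap U_{S'}^\perp|\le q^s$.

Otherwise $|S\cap S'|>\rho-2h\ge\rho/2$. A union bound over the $(\rho/2)$-subsets of $S$ shows that this has probability at most $2^\rho16^{-\rho/2}=2^{-\rho}$. In this case we use $|U_S^\perp\cap U_{S'}^\perp|\le q^h\le2^\rho$.

Thus $\mathbb E|U_S^\perp\cap U_{S'}^\perp|\le q^s+1$. By (6) and the Cauchy–Schwarz inequality, $Y_h$ has density at least
$$\frac{(\mathbb E\nu)^2}{\mathbb E\nu^2}\ge\frac1{q^s+1}\ge2^{-u}\ge\exp(-2u).$$

**Step 3: the two sets are close.** Let $\Phi(z)$ be the Hamming distance from $z$ to $Y_h$. Since $\Pr[\Phi=0]\ge\exp(-2u)$, the lower tail bound gives $\mathbb E\Phi\le\sqrt{\rho u}$. Since $X'$ also has density at least $\exp(-2u)$, the upper tail bound gives a point $z\in X'$ with
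$$\Phi(z)\le2\sqrt{\rho u}=32\ell u=h/2 .$$

Write $z=\sigma(x)+e$, where $x$ is 1-admissible and $\operatorname{wt}e\le ds$. Since $\operatorname{wt}z>ds$, we have $x\ne0$. By (3) and subadditivity,
$$\rho-s+1-d\ \le\ \|\sigma(x)\|\ \le\ (\rho-h)+h/2+ds .$$
Hence
$$h/2\le ds+s+d-1<(s+1)(\ell+2)\le3u.$$
This contradicts $h/2=32\ell u$. ∎

## 7. What remains open

The least field size for an $n\times n$ TTN matrix now lies between $2^{\Omega((n\log n)^{1/3})}$ and $2^{O(n)}$. We do not decide Pudlák's weaker question of whether size $2^{o(n)}$ suffices.

At rate $1/2$, the smallest possible gap between long linear tree codes and the Singleton bound lies between $\Omega(1/\log^5q)$ and $O(1/\log q)$. Our proofs use linearity over the symbol field and do not cover nonlinear codes.
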